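\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\form[1]{\langle #1\rangle}
\newcommand\co{\colon}
\newcommand\Z{\mathbb{Z}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\diam{\operatorname{diam}}
\newcommand\mC{\mathcal{C}}

\begin{document}

\title{Right-angled Artin groups and the size of multi-twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every surface $S$ of complexity $\xi\ge3$, we construct a right-angled Artin subgroup $A(\Gamma)$ of $\Mod(S)$ with a generator that every embedding $A(\Gamma)\to\Mod(S)$ sends to a root of a multi-twist about $\xi-1$ curves. The number $\xi-1$ is optimal. In particular, $\Gamma$ is not an induced subgraph of the curve graph, and the case $\xi=3$ answers a question of Kim and Koberda.
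\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the main results}
Throughout, $S=S_{g,n}$ is a connected orientable surface with genus $g$ and $n$ punctures. Its mapping class group is $\Mod(S)$, and its \emph{complexity} is
\[\xi=\xi(S)=\max(3g-3+n,0).\]
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. Two curves \emph{cross} if their intersection number is positive, and are \emph{disjoint} otherwise. A \emph{multicurve} is a nonempty set of pairwise disjoint curves. The \emph{clique graph} $\mC(S)_k$ has the multicurves as vertices, two of them being adjacent when their union is a multicurve. The single curves span the \emph{curve graph} $\mC(S)$. A \emph{multi-twist} about a multicurve $M$ is a product of nonzero powers of the Dehn twists $T_\alpha$, one for each $\alpha\in M$. We call $M$ its \emph{support}.

The \emph{right-angled Artin group} $A(\Gamma)$ of a simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. The symbol $\le$ means ``embeds as a subgroup'' for groups, and ``embeds as an induced subgraph'' for graphs. Our starting point is the following pair of results.

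\begin{thm}[Koberda \cite{Koberda}]\label{t:kob}
Let $\Gamma$ be a finite induced subgraph of $\mC(S)$. For all large $N$, the map $v\mapsto T_v^N$ embeds $A(\Gamma)$ into $\Mod(S)$.
\end{thm}

\begin{thm}[Kim--Koberda \cite{KK}]\label{t:kk}
Consider the statement
\begin{equation}\tag{$*$}
A(\Gamma)\le\Mod(S)\ \Longrightarrow\ \Gamma\le\mC(S),\quad\text{for every finite graph }\Gamma.
\end{equation}
It is true if $\xi(S)\le2$, and false if $\xi(S)\ge4$.
\end{thm}

Kim and Koberda ask what happens for the remaining surfaces $S_{0,6}$, $S_{1,3}$ and $S_{2,0}$ \cite[Question 1]{KK}. We complete the classification.

\begin{thm}\label{t:class}
The statement $(*)$ holds if and only if $\xi(S)\le 2$.
\end{thm}

The counterexamples of \cite{KK} come as close as possible to satisfying $(*)$. In every complexity, they admit an embedding which sends one generator to a multi-twist about two curves, and all the others to powers of single twists. Our main result determines how many curves can actually be needed.

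\begin{thm}\label{t:main}
Let $S$ be a surface with $\xi(S)\ge3$.
\begin{enumerate}
\item If $\Gamma$ is finite and $A(\Gamma)\le\Mod(S)$, then some embedding of $A(\Gamma)$ sends every vertex to a multi-twist about at most $\xi(S)-1$ curves.
\item There is a finite graph $\Gamma$ with a vertex $q$ such that $A(\Gamma)\le\Mod(S)$, and such that for every embedding $f\co A(\Gamma)\to\Mod(S)$, a power of $f(q)$ is a multi-twist about exactly $\xi(S)-1$ curves.
\end{enumerate}
\end{thm}

Part (1) follows quickly from a lemma in \cite{KK}, and the new content is part (2). The graph in (2) does not embed in $\mC(S)$, since otherwise Theorem~\ref{t:kob} would send $q$ to a power of one twist. So Theorem~\ref{t:class} follows from Theorems~\ref{t:kk} and~\ref{t:main}.

It is known that $A(\Gamma)\le\Mod(S)$ implies $\Gamma\le\mC(S)_k$ (see \cite{KK}). Large multicurves are unavoidable here as well, even for graph embeddings which do not come from group embeddings. Put
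\[\kappa(S)=\min\left(\xi(S)-1,\ \left\lfloor\frac{\xi(S)+3}{2}\right\rfloor\right).\]

\begin{thm}\label{t:clique}
If $\xi(S)\ge3$, there is a finite graph $\Gamma$ with a vertex $q$ such that $A(\Gamma)\le\Mod(S)$, and such that every embedding of $\Gamma$ into $\mC(S)_k$ as an induced subgraph sends $q$ to a multicurve with exactly $\kappa(S)$ components.
\end{thm}

Our arguments rest on the rigidity of $\mC(S)$, and so they do not apply when the target surface is enlarged.

\begin{que}
Given $S$, is there a surface $S'$ of finite type such that $A(\Gamma)\le\Mod(S)$ implies $\Gamma\le\mC(S')$ for all finite graphs $\Gamma$?
\end{que}

\subsection{Notes and references}
The examples of \cite{KK} are obtained by merging two disjoint curves into one vertex. The resulting graph is then excluded from $\mC(S)$ by a case analysis in complexity four. We keep the idea of merging curves, but allow several merged vertices which share components, and we replace the case analysis by a rigidity argument.

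The analogue of $(*)$ for extension graphs was disproved by Casals-Ruiz, Duncan and Kazachkov \cite{CDK}. Versions for disk graphs and for nonorientable surfaces are treated in \cite{Kuno} and \cite{KatKuno}. Obstructions to embedding a graph in $\mC(S)$ or in $\mC(S)_k$ are given in \cite{BCG}. We know of no earlier resolution of the complexity three case, and of no earlier example which requires more than two curves at a vertex.

Aramayona and Souto \cite{AS} used finite rigid sets of curves to control embeddings of right-angled Artin groups. Lemma~\ref{l:local} is a variant of their result and of its application in \cite{AL}. In Lemma~\ref{l:pin} we need rigid sets which stay far from prescribed curves. For this we combine the gluing of overlapping rigid sets, due to Aramayona and Leininger \cite[Section 3]{AL}, with the method of pushing curves away from a base point used by Schleimer \cite{Schleimer} and Wright \cite{Wright}. The term \emph{essentially nonseparating} is taken from \cite{Wright}. Lemma~\ref{l:alg} rests on the known description of the kernel of a retraction of a right-angled Artin group; see for instance \cite{AM,Genevois}.

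\section{Background}\label{s:back}
From now on $\xi(S)\ge3$. A set of curves or multicurves is identified with the subgraph of $\mC(S)_k$ that it spans. We write $d$ for the distance in $\mC(S)$, and $\Mod^\pm(S)$ for the extended mapping class group.

If $\Lambda$ is an induced subgraph of $\Gamma$, then killing the other vertices retracts $A(\Gamma)$ onto $A(\Lambda)$. For $N\ge1$, the endomorphism $v\mapsto v^N$ of $A(\Gamma)$ is injective. Precomposing an embedding with it will be called \emph{passing to powers}.

\subsection{Pieces and generic curves}\label{s:generic}
A \emph{piece} is either $S$, or a component of the complement of a multicurve which is not a pair of pants. A curve \emph{in} a piece $Y$ is always nonperipheral in $Y$. A curve \emph{cuts} $Y$ if it lies in $Y$ or crosses a boundary curve of $Y$. These are exactly the curves $\alpha$ whose subsurface projection $\pi_Y(\alpha)$ is nonempty. As usual, $d_Y(\alpha,\beta)$ is the diameter of $\pi_Y(\alpha)\cup\pi_Y(\beta)$ in the curve graph of $Y$, which here means the Farey graph when $\xi(Y)=1$.

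\begin{thm}[Masur--Minsky {\cite[Theorem 3.1]{MM2}, \cite[Proposition 4.6]{MM1}}]\label{t:mm}
There is $L>0$ such that the following hold for each piece $Y\ne S$.
\begin{enumerate}
\item If all vertices of a geodesic from $\alpha$ to $\beta$ in $\mC(S)$ cut $Y$, then $d_Y(\alpha,\beta)\le L$. In particular, this bound holds for disjoint curves cutting $Y$.
\item If $\psi$ is supported and pseudo-Anosov on $Y$, and $\alpha,\beta$ cut $Y$, then $d_Y(\psi^j\alpha,\beta)\to\infty$ as $|j|\to\infty$.
\end{enumerate}
\end{thm}

We will choose finitely many curves in succession. A new curve $\gamma$ in $Y$ is \emph{generic in $Y$} if $d_Y(\gamma,\beta)>4L$ for each previously chosen curve $\beta$ cutting $Y$. Then $\gamma$ differs from all the previous curves, and it crosses those which cut $Y$. If $\gamma$ and $\gamma'$ are successive generic curves in $Y$, then they \emph{fill} $Y$: each curve cutting $Y$ crosses one of them.

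A curve $y$ is \emph{essentially nonseparating} if it is nonseparating in $S$ or bounds a twice-punctured disk. In that case $S\setminus y$ has a single piece, and every curve other than $y$ cuts it. A piece contains an essentially nonseparating curve whenever it has positive genus, has two punctures, or abuts some curve from both sides. This applies to every piece of the complement of one curve. By Theorem~\ref{t:mm}(2), a piece $Y\neq S$ which contains an essentially nonseparating curve contains a generic one.

\subsection{Reduction systems}
Let $\sigma(\phi)$ be the canonical reduction system of $\phi\in\Mod(S)$, which is a multicurve or is empty. We use the following standard facts \cite{BLM,Ivanov}.
\begin{enumerate}
\item[(R1)] We have $\sigma(\phi^j)=\sigma(\phi)$ for $j\ne0$, and $\sigma(h\phi h^{-1})=h\sigma(\phi)$ for $h\in\Mod^\pm(S)$. For a multi-twist, $\sigma$ is the support.
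\item[(R2)] A curve with finite $\phi$--orbit is disjoint from $\sigma(\phi)$. Hence commuting mapping classes have disjoint reduction systems.
\item[(R3)] If $\phi\ne1$ lies in a subgroup isomorphic to $\Z^2$, then $\sigma(\phi)\ne\varnothing$.
\item[(R4)] Every mapping class has a \emph{pure} power. If a pure class $\phi$ fixes one curve in a piece of $S\setminus\sigma(\phi)$, then it fixes all curves in that piece. If this happens in every piece and $\phi\neq1$, then $\phi$ is a multi-twist.
\item[(R5)] Abelian subgroups of $\Mod(S)$ have torsion-free rank at most $\xi$.
\end{enumerate}

\subsection{Rigidity and connectivity}
Finally, we need two theorems on $\mC(S)$, which we state only for $\xi\ge3$.

\begin{thm}[Aramayona--Leininger {\cite[Theorem 1.1]{AL}}]\label{t:al}
Every finite set of curves lies in a finite set $F$ which is \emph{rigid}: each injective simplicial map $F\to\mC(S)$ is the restriction of an element of $\Mod^\pm(S)$.
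\end{thm}

\begin{thm}[Wright {\cite[Theorem 1.1]{Wright}}]\label{t:wright}
For each curve $o$, the union of any two consecutive spheres about $o$ in $\mC(S)$ is connected. Consequently, $\{\gamma: d(o,\gamma)>r\}$ is connected for every $r$.
\end{thm}

\section{Two lemmas}
Our graphs consist of a few multicurves together with many single curves. The single curves are there to make the graph rigid. However, each disjointness between one of them and a component of a multicurve may create an unwanted relation in the group. The first subsection gives a criterion which rules out such relations. The second achieves rigidity by adding only curves which cross all of the components.

\subsection{An injectivity criterion}
Let $K$ be a finite set of multicurves, let $H$ be the set of all their components, and let $X$ be a finite set of curves with $X\cap H=\varnothing$. Sending each multicurve to the product of its components defines a homomorphism
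\[\theta\co A(K)\to A(H).\]
For $v\in X$, let $K_v\subseteq A(K)$ and $H_v\subseteq A(H)$ be the subgroups generated by the vertices disjoint from $v$. Note that $\theta(K_v)\subseteq H_v$.

\begin{lem}\label{l:alg}
Suppose that $\theta$ is injective, and that
\[\theta^{-1}(H_vH_w)\subseteq K_vK_w\]
whenever $v,w\in X$ are equal or adjacent. Then $A(K\cup X)\le\Mod(S)$.
\end{lem}

\begin{proof}
Let $X_H$ be the graph whose vertices are the pairs $(v,hH_v)$ with $v\in X$ and $h\in A(H)$. Two vertices $(v,hH_v)$ and $(w,h'H_w)$ are joined when $v$ is adjacent to $w$ and the cosets meet, that is, when moreover $h^{-1}h'\in H_vH_w$. The group $A(H)$ acts on $X_H$ from the left. Consider the assignments $(v,hH_v)\mapsto hvh^{-1}$ and $v\mapsto(v,H_v)$, each extended by the identity on $A(H)$. They respect the defining relations and are mutually inverse, so
\[A(H\cup X)\cong A(X_H)\rtimes A(H).\]
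In the same way, $A(K\cup X)\cong A(X_K)\rtimes A(K)$.

The formula $(v,hK_v)\mapsto(v,\theta(h)H_v)$ defines a $\theta$--equivariant simplicial map $X_K\to X_H$. The hypothesis for $v=w$ says that it is injective. The hypothesis for adjacent $v,w$ says that it preserves nonadjacency. We obtain a homomorphism of semidirect products which is injective on both factors. Thus $A(K\cup X)\le A(H\cup X)$, and Theorem~\ref{t:kob} applies to the latter group.
\end{proof}

\subsection{Rigidity from a distance}
The next definition lets us treat graph embeddings and group embeddings together.

\begin{defn}
A \emph{placement} of a finite graph $\Gamma$ is a map $\iota$ on its vertices which is either
\begin{enumerate}
\item[(a)] an embedding of $\Gamma$ into $\mC(S)_k$ as an induced subgraph, or
\item[(b)] of the form $\iota(v)=\sigma(f(v))$ for an embedding $f\co A(\Gamma)\to\Mod(S)$.
\end{enumerate}
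We say that $\iota$ \emph{agrees} with $\phi\in\Mod^\pm(S)$ on a set $P$ of curves if $\iota(v)=\{\phi(v)\}$ for all $v\in P$.
\end{defn}

Placements can be restricted to induced subgraphs and composed with elements of $\Mod^\pm(S)$. If $v$ and $w$ are adjacent, then $\iota(v)$ and $\iota(w)$ are nonempty and do not cross. In case (b) this follows from (R2) and (R3).

\begin{lem}\label{l:local}
Every finite set $F_0$ of curves lies in a finite set $F$ of curves such that each placement of $F$ agrees on $F_0$ with an element of $\Mod^\pm(S)$.
\end{lem}

\begin{proof}
Choose a finite rigid set $F_1\supseteq F_0$. For each $a\in F_1$, choose a pants decomposition $a=a_1,a_2,\ldots,a_\xi$, and curves $b_1,\ldots,b_\xi$ such that $b_i$ crosses $a_j$ exactly when $i=j$. Let $F$ consist of all these curves, and let $\iota$ be a placement of $F$. By rigidity, it suffices to show that $\iota$ sends the vertices of $F_1$ to distinct single curves.

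In case (a), $\iota(b_i)$ crosses some $\alpha_i\in\iota(a_i)$, and so $\alpha_i\notin\iota(a_j)$ for $j\ne i$. The multicurve $\bigcup_j\iota(a_j)$ has at most $\xi$ components, so it equals $\{\alpha_1,\ldots,\alpha_\xi\}$. Hence $\iota(a)=\{\alpha_1\}$. Also, $\iota$ is injective by definition.

In case (b), pick $\alpha\in\iota(a)$. The classes $f(a_i)$ for all $i$, and $f(b_i)$ for $i\ne1$, commute with $f(a)$. So for some $N\ge1$ their $N$th powers fix $\alpha$ and commute with $T_\alpha$. By (R5), there is a relation
\[T_\alpha^\lambda=f(a_1^{\lambda_1}\cdots a_\xi^{\lambda_\xi}),\qquad \lambda\ne0.\]
For $i\ne1$, the element $b_i^N$ commutes with $a_1^{\lambda_1}\cdots a_\xi^{\lambda_\xi}$. Retracting onto the free group $\form{a_i,b_i}$ gives $\lambda_i=0$. Thus $T_\alpha^\lambda=f(a)^{\lambda_1}$, and $\iota(a)=\{\alpha\}$. Distinct vertices have no nontrivial common power, so $\iota$ is injective on $F_1$.
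\end{proof}

\begin{lem}\label{l:pin}
Let $H$ and $P$ be nonempty finite sets of curves with $H\cap P=\varnothing$, and suppose that the curves of $P$ are essentially nonseparating. Then there is a finite set $R$ of curves such that:
\begin{enumerate}
\item every curve of $R$ crosses every curve of $H$;
\item every placement of $P\cup R$ agrees on $P$ with some $\phi\in\Mod^\pm(S)$.
\end{enumerate}
If the placement comes from an embedding $f$, then moreover $f(v)$ has a power which is a nonzero power of $T_{\phi(v)}$, for each $v\in P$.
\end{lem}

\begin{proof}
\emph{Step 1: a generating set.}
Let $B_0$ be a set of representatives for the finitely many $\Mod(S)$--orbits of curves. Enlarge it to a finite set $B$ such that extended mapping classes which agree on $B$ agree on all curves. This is possible because a finite filling set has finite stabilizer. For a curve $\gamma$, put
\[U_\gamma=\{h\in\Mod(S):\gamma\in hB_0\}.\]
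This is a left coset of the stabilizer of a curve of $B_0$, and $U_{h\gamma}=hU_\gamma$.

Curve stabilizers are finitely generated, and $\mC(S)$ has finitely many orbits of edges \cite{FM}. So we can choose a finite symmetric generating set $\Sigma\ni1$ of $\Mod(S)$ such that, in the Cayley graph with edges $\{h,h\tau\}$ for $\tau\in\Sigma$, each $U_\gamma$ is connected, and so is $U_\gamma\cup U_{\gamma'}$ whenever $\gamma$ and $\gamma'$ are adjacent. Apply Lemma~\ref{l:local} to $F_0=\Sigma B$ to obtain $F$. Fix $o\in H$, and put $r=\diam F+\diam H+1$.

\emph{Step 2: moving away from $H$.}
Let $y\notin H$ be essentially nonseparating, and let $Y$ be the piece of $S\setminus y$. Regard the curves of $H$ as already chosen, and take two successive generic, essentially nonseparating curves $y',y''$ in $Y$. The only curve which does not cut $Y$ is $y$. By Theorem~\ref{t:mm}(1), every geodesic from a curve $\beta\in H$ to $y'$ or to $y''$ passes through $y$. Therefore
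\[d(\beta,y')=d(\beta,y'')=d(\beta,y)+1\ge2.\]
Put $P_0=P$ and $P_{j+1}=\{y',y'':y\in P_j\}$. The curves of $P_1,\ldots,P_r$ cross all curves of $H$, and those of $P_r$ are at distance greater than $r$ from $o$.

\emph{Step 3: joining the far curves.}
By Theorem~\ref{t:wright} and Step 1, the union of the sets $U_\gamma$ with $d(o,\gamma)>r$ is connected. Choose a finite connected subset $U$ of this union which meets $U_\gamma$ for every $\gamma\in P_r$. Thus $P_r\subseteq UB$. Define
\[R=P_1\cup\cdots\cup P_r\cup UF.\]
For $h\in U$, the set $hF$ contains a curve at distance greater than $r$ from $o$. By the choice of $r$, each curve of $hF$ is at distance at least two from each curve of $H$. This proves (1).

Let $\iota$ be a placement of $P\cup R$. For each $h\in U$, its restriction to $hF$ agrees on $h\Sigma B$ with some $\phi_h\in\Mod^\pm(S)$. If $h$ and $h\tau$ lie in $U$, where $\tau\in\Sigma$, then $\phi_h$ and $\phi_{h\tau}$ agree on $h\tau B$, and hence on all curves. Since $U$ is connected, $\iota$ agrees with a single $\phi$ on $UB\supseteq P_r$. After composing with $\phi^{-1}$, we may assume that $\phi=1$.

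\emph{Step 4: returning to $P$.}
Suppose that $\iota$ agrees with the identity on $P_{j+1}$, and let $y\in P_j$. Then $\iota(y)$ is nonempty and is disjoint from $y'$ and $y''$. These two curves fill the piece of $S\setminus y$, so $\iota(y)=\{y\}$. Descending induction gives (2). If $\iota$ comes from $f$, then $f(y)$ commutes with $f(y')$, and so it fixes $y'$. The last assertion now follows from (R4).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\subsection{The upper bound}\label{s:upper}
Suppose $A(\Gamma)\le\Mod(S)$. By \cite[Lemma 9]{KK}, there is a \emph{standard} embedding $f$: every vertex goes to a multi-twist, and the support of one vertex never contains that of another. If the support of $f(v)$ is a pants decomposition, then by (R2) it contains the support of $f(u)$ for each neighbor $u$ of $v$. So such a vertex $v$ is isolated.

Let $I$ be the set of isolated vertices, and let $H$ be the union of the supports of the other vertices. For $v\in I$, choose curves $\gamma_v$ which cross one another and all curves of $H$. For large $N$, the $N$th powers of the twists about all these curves generate $A(H)*A(I)$, by Theorem~\ref{t:kob}. Send $v$ to $T_{\gamma_v}^N$ if $v\in I$, and to $f(v)^N$ otherwise. This maps the two factors of $A(\Gamma)=A(\Gamma\setminus I)*A(I)$ injectively into the two factors of $A(H)*A(I)$. It is therefore an embedding, and part (1) follows.

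\subsection{The multicurves}
For part (2), the vertex $q$ will be a multicurve $\{e_0,\ldots,e_m\}$, where $m=\xi-2$. Vertices $u_i$ will force the image of $q$ to be a product of twists about these curves. Vertices $w_i$ will prevent the twists about $e_1,\ldots,e_m$ from being omitted.

Choose a curve $c$ which separates $S$ into pieces $D$ and $O$, where $D$ is a one-holed torus if $g\ge1$ and a thrice-punctured disk if $g=0$. Then $\xi(O)=m\ge1$. Let $e_0$ and $\delta_0$ be distinct curves in $D$. They cross, and both are essentially nonseparating.

Next choose a pants decomposition $e_1,\ldots,e_m$ of $O$, and essentially nonseparating curves $\delta_1,\ldots,\delta_m$ in $O$, such that $\delta_i$ crosses $e_j$ exactly when $i=j$. We do so as follows.
\begin{itemize}
\item If $g\le1$, then $O$ is a disk with $m+2$ punctures, which we place in a row. Let $e_i$ surround the first $i+1$ of them, and let $\delta_i$ surround the punctures numbered $i+1$ and $i+2$.
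\item If $g\ge2$, take all the $e_i$ to be nonseparating. Let $\delta_i\ne e_i$ be an image of $e_i$ under a mapping class supported on the piece of $O\setminus\bigcup_{j\ne i}e_j$.
\end{itemize}

Choose a spanning tree in the dual graph of this decomposition of $O$, rooted at the pair of pants adjacent to $c$. Renumber the pairs $(e_i,\delta_i)$ with $i\ge1$ so that the edges outside the tree come first, followed by the edges of the tree in order of nonincreasing distance from the root. Let $Z_i$ be the component of $S\setminus(e_1\cup\cdots\cup e_i)$ which contains $D$. Then
\[S=Z_0\supset Z_1\supset\cdots\supset Z_m,\]
and $e_i$ either is nonseparating in $Z_{i-1}$ or cuts off a pair of pants from it.

Put $q=\{e_0,\ldots,e_m\}$. The only piece of $S\setminus q$ is a four-holed sphere $W\subset Z_m$, which contains $c$. If $g\ge1$, let $x$ be a curve in $W$ separating the two copies of $e_0$; it is nonseparating in $Z_m$. If $g=0$, let $x$ be a curve in $W$ surrounding two punctures.

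Let $\psi$ be supported and pseudo-Anosov on $W$. It preserves each $e_i$ and each $Z_i$. For $1\le i\le m$, choose a power $\psi_i$ of $\psi$, and put
\[c_i=\psi_i(c),\quad D_i=\psi_i(D),\quad O_i=\psi_i(O),\quad t_i=\psi_i(\delta_0),\quad d_i=\psi_i(\delta_i).\]
Let $x_1,\ldots,x_m,s,s'$ be the images of $x$ under $m+2$ further powers of $\psi$. The curves $c$, $\delta_0$ and $x$ cut $W$. So by taking all the exponents far apart, we can arrange the following:
\begin{equation}\label{e:cross}
\begin{gathered}
\text{the curves $s$, $s'$ and $c_i,t_i,x_i$ $(1\le i\le m)$ cross pairwise,}\\
\text{except for the pairs }\{c_i,t_i\}.
\end{gathered}
\end{equation}
Note that $e_0$ and $t_i$ lie in $D_i$, while $e_1,\ldots,e_m$ and $d_i$ lie in $O_i$. Define
\[u_i=\{x_i,e_i\},\qquad w_i=\{t_i,d_i\},\qquad K=\{q\}\cup\{u_i,w_i:1\le i\le m\}.\]
As before, $H$ denotes the set of components of the members of $K$.

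\subsection{The graph}
For $1\le i\le m$, each of $Z_i\setminus x_i$, $Z_{i-1}\setminus x_i$ and $S\setminus w_i$ has exactly one piece, since any other component is a twice-punctured disk. Call these pieces $Y_i$, $Y_i^+$ and $V_i$, respectively. A curve other than $x_i$ cuts $Y_i$ if and only if it cuts $Z_i$, and likewise for $Y_i^+$ and $Z_{i-1}$. Every curve not belonging to $w_i$ cuts $V_i$.

Each of $O_i$, $Z_m$, $Y_i$, $Y_i^+$ and $V_i$ contains an essentially nonseparating curve. Indeed, the first contains $d_i$, and the next three contain $e_0$. The last abuts $t_i$ from both sides if $g\ge1$, and has at least two punctures if $g=0$.

The curves of $H$, the $c_i$, and $s,s'$ have been chosen. We now go down the remaining rows of the table below, and choose each curve to be generic and essentially nonseparating in the indicated piece. The last column refers to the subset
\[H^0=\{e_0\}\cup\{x_i,t_i:1\le i\le m\}\subseteq H,\]
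all of whose curves lie in $Z_m$. Its entries follow from \eqref{e:cross} and genericity.
\[
\begin{array}{c|c|c}
\text{curve }v&\text{piece}&\text{curves of $H^0$ disjoint from $v$}\\ \hline
s,\ s'&W&e_0\\
y_i&O_i&e_0,\ t_i\\
z&Z_m&\text{none}\\
a_i,\ a_i'&Y_i&x_i\\
b_i&Y_i^+&x_i\\
p_i,\ p_i'&V_i&t_i
\end{array}
\]
Genericity also shows that $y_i$ crosses $e_i$ and $d_i$, and that $b_i$ crosses $e_i$.

Let $P$ be the set of curves in the first column. Then $P\cap H=\varnothing$. Moreover, \emph{the curves of $P$ cross pairwise}. To see this, it is enough to check that each of them cuts the piece of every later one. The curves $s$, $s'$ and $y_j$ with $j\ne i$ cross $c_i$, so they cut $O_i$. Next, $s$ cuts every piece in the table, so all other curves of $P$ cross $s$. Hence every curve of $P$ cuts all the $Z_i$. Since it does not belong to $H$, it also cuts $Y_i$, $Y_i^+$ and $V_i$.

Let $R$ be given by Lemma~\ref{l:pin} for $H$ and $P$, and let
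\[\Gamma=K\cup P\cup R\subseteq\mC(S)_k.\]
The next two lemmas prove part (2) of Theorem~\ref{t:main}.

\begin{lem}
We have $A(\Gamma)\le\Mod(S)$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{l:alg} with $X=P\cup R$. The only edges of $K$ join $q$ to the $u_i$, and the only edges of $H^0$ join $e_0$ to the $x_i$. For $i\ge1$, the curves $e_i$ and $d_i$ do not lie in $Z_m$, so they do not belong to $H^0$. Let $\rho\co A(H)\to A(H^0)$ be the retraction. Then $\rho\theta$ is the isomorphism
\[q\mapsto e_0,\qquad u_i\mapsto x_i,\qquad w_i\mapsto t_i.\]
In particular, $\theta$ is injective.

If $v\in R$, then $H_v$ is trivial. Every edge of $X$ has an endpoint in $R$. So it remains to show that $\theta^{-1}(H_v)\subseteq K_v$ for $v\in P$. Suppose that $\theta(\omega)\in H_v$. Then $\rho\theta(\omega)$ lies in the subgroup generated by the curves in the last column of the table. This gives the following cases.
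\begin{itemize}
\item If $v=z$, then $\omega=1$.
\item If $v\in\{s,s'\}$, then $\omega\in\form{q}\subseteq K_v$.
\item If $v\in\{a_i,a_i'\}$, then $\omega\in\form{u_i}\subseteq K_v$.
\item If $v\in\{p_i,p_i'\}$, then $\omega\in\form{w_i}\subseteq K_v$.
\item If $v=b_i$, then $\omega=u_i^\lambda$ for some $\lambda$. Since $b_i$ crosses $e_i$, the exponent sum of $e_i$ in $\theta(\omega)$ vanishes. So $\lambda=0$.
\item If $v=y_i$, then $\omega\in\form{q,w_i}$. Let $\rho_i$ be the retraction of $A(H)$ onto the rank two free group $\form{e_i,d_i}$. It kills $H_v$, since $y_i$ crosses $e_i$ and $d_i$. On the other hand, $\rho_i\theta$ sends $q$ to $e_i$ and $w_i$ to $d_i$, so it is injective on $\form{q,w_i}$. Hence $\omega=1$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}
If $f\co A(\Gamma)\to\Mod(S)$ is an embedding, then a power of $f(q)$ is conjugate in $\Mod^\pm(S)$ to a multi-twist about $\{e_0,\ldots,e_m\}$.
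\end{lem}

\begin{proof}
Apply Lemma~\ref{l:pin} to the restriction of $f$ to $A(P\cup R)$. After conjugating and passing to powers, we may assume that $f(v)$ is a nonzero power of $T_v$ for each $v\in P$, and that all vertices have pure images. Thus the image of any neighbor of $v\in P$ fixes the curve $v$.

\emph{Step 1: $f(w_i)\in\form{T_{t_i},T_{d_i}}$.}
The class $f(w_i)$ fixes $p_i$ and $p_i'$, which fill $V_i$. So $\sigma(f(w_i))\subseteq\{t_i,d_i\}$ by (R2). The complement of this reduction system has a single piece, and that piece contains $p_i$. Now use (R4).

\emph{Step 2: some $\alpha_i\in\sigma(f(u_i))$ cuts $Z_{i-1}$ but not $Z_i$.}
The class $f(u_i)$ fixes $a_i$ and $a_i'$, so no curve of $\sigma(f(u_i))$ cuts $Y_i$. Suppose that none cuts $Y_i^+$ either. Then the crossing curves $a_i$ and $b_i$ lie in the same piece of $S\setminus\sigma(f(u_i))$. By (R4), $f(u_i)$ fixes $b_i$, and so it commutes with $f(b_i)$. This is impossible, because $u_i$ and $b_i$ are not adjacent. So some $\alpha_i\in\sigma(f(u_i))$ cuts $Y_i^+$ but not $Y_i$. In particular $\alpha_i\ne x_i$, and the claim follows.

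\emph{Step 3: a power of $f(q)$ lies in $\form{T_{e_0},\ldots,T_{e_m}}$.}
We first note that
\[\pi_{Z_{i-1}}(\alpha_i)=\{e_i\}.\]
Indeed, if $e_i$ is nonseparating in $Z_{i-1}$, then Step 2 forces $\alpha_i=e_i$. Otherwise, $\alpha_i$ meets $Z_{i-1}$ only within the pair of pants cut off by $e_i$. Its projection is nonempty and can be realized in that pair of pants, where $e_i$ is the only curve of $Z_{i-1}$.

Since $q$ is adjacent to each $u_i$, we may pass to powers so that $f(q)$ fixes each $\alpha_i$. It also fixes $s$ and $s'$. If $f(q)$ fixes $e_1,\ldots,e_{i-1}$, then it preserves the complementary component containing $s$, which is $Z_{i-1}$. It therefore preserves $\pi_{Z_{i-1}}(\alpha_i)$, and so fixes $e_i$. By induction, $f(q)$ fixes $e_1,\ldots,e_m$ and preserves $Z_m$. It then fixes $e_0$, the only curve in $Z_m$ disjoint from $s$ and $s'$.

Thus $f(q)$ fixes each curve of the pants decomposition $q\cup\{s\}$, and a power of $f(q)$ is a product of twists about these curves. The twist about $s$ does not occur, because $s'$ is fixed. Passing to powers once more, we have
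\[f(q)=T_{e_0}^{\lambda_0}\cdots T_{e_m}^{\lambda_m}.\]

\emph{Step 4: every $\lambda_i$ is nonzero.}
The curve $z$ crosses $e_0$ and no other $e_i$. Since $f(q)$ does not commute with $f(z)$, we have $\lambda_0\ne0$.

Suppose that $\lambda_i=0$ for some $i\ge1$, and write $f(w_i)=T_{t_i}^\mu T_{d_i}^\nu$. The twist about $d_i$, and the twists about the $e_j$ with $j\notin\{0,i\}$, commute with all the twists occurring in $f(q)$ and $f(w_i)$. Hence
\[f([q,w_i])=[T_{e_0}^{\lambda_0},T_{t_i}^{\mu}].\]
This class is supported on $D_i$, while $y_i$ lies in $O_i$. So $f$ kills $[[q,w_i],y_i]$. But $q$, $w_i$ and $y_i$ are pairwise nonadjacent in $\Gamma$, so they freely generate a free group. This contradicts the injectivity of $f$.
\end{proof}

\section{Proof of Theorem~\ref{t:clique}}
The commutator used in Step 4 is not visible to a graph embedding. We therefore use a different multicurve, each of whose components can be detected by a single curve.

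\begin{lem}\label{l:star}
There is a multicurve $q$ consisting of $\kappa(S)$ essentially nonseparating curves, such that $S\setminus q$ has a single piece $C$ and each curve of $q$ is a boundary curve of $C$.
\end{lem}

\begin{proof}
We build $S$ from a sphere with holes. Attach $\lfloor g/2\rfloor$ pairs of pants, each along all three boundary circles, and $\lfloor n/2\rfloor$ twice-punctured disks. If $g$ and $n$ are both odd, also attach a once-punctured annulus along both boundary circles. If only $g$ is odd, glue two boundary circles of the sphere together. If only $n$ is odd, puncture the sphere once.

The gluing circles are essentially nonseparating, and their number is $\lfloor(3g+n)/2\rfloor=\lfloor(\xi+3)/2\rfloor$. For $\xi\ge4$ this number is at most $\xi-1$, so the sphere is a piece, and we let $q$ consist of all the circles. For $\xi=3$ there are three circles, and we keep any two.
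\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clique}]
Take $q$ and $C$ as in Lemma~\ref{l:star}. Every curve not belonging to $q$ cuts $C$. Make the following choices in order.
\begin{itemize}
\item Let $x_1,x_2,x_3$ be generic in $C$.
\item For each $e\in q$, let $z_e$ be generic and essentially nonseparating in the piece of the complement of $q\setminus\{e\}$. This piece contains $C$ and $e$.
\item For $j=1,2,3$, let $y_j,y_j'$ be generic and essentially nonseparating in one piece $Y_j$ of $S\setminus x_j$.
\end{itemize}
Let $P$ consist of the curves $z_e$, $y_j$ and $y_j'$. Each $z_e$ crosses all the $x_l$, and $y_j,y_j'$ cross $x_l$ for $l\ne j$. So $P\cap q=\varnothing$, and each curve of $P$ cuts the piece of every later one. Hence the curves of $P$ cross pairwise. Apply Lemma~\ref{l:pin} with $H=q$ to obtain $R$, and put
\[K=\{q\},\qquad X=\{x_1,x_2,x_3\}\cup P\cup R,\qquad \Gamma=K\cup X.\]

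We check the hypotheses of Lemma~\ref{l:alg}. The map $\theta$ is the diagonal embedding $\Z\to\Z^{\kappa(S)}$. Let $v,w\in X$ be equal or adjacent. If one of them is disjoint from $q$, then $K_vK_w=A(K)$ and there is nothing to prove. Otherwise both lie in $P\cup R$, and either $v=w$ or one of them lies in $R$. In both cases they cross a common curve $e\in q$. The $e$--coordinate then vanishes on $H_vH_w$, so $\theta^{-1}(H_vH_w)$ is trivial. We conclude that $A(\Gamma)\le\Mod(S)$.

Now let $\iota$ embed $\Gamma$ into $\mC(S)_k$ as an induced subgraph. By Lemma~\ref{l:pin}, we may assume that $\iota$ agrees with the identity on $P$. Then no curve of $\iota(x_j)$ cuts $Y_j$, so $\iota(x_j)$ is disjoint from $x_j$. The three multicurves $\iota(x_j)$ cross pairwise, so at most one of them is a subset of $q$. After renumbering, there are curves $\alpha_j\in\iota(x_j)\setminus q$ for $j=1,2$.

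Suppose that $\iota(q)$ has a component $\beta\notin q$. All five curves
\[x_1,\ \alpha_1,\ \beta,\ \alpha_2,\ x_2\]
cut $C$, and consecutive ones are disjoint. So $d_C(x_1,x_2)\le4L$, contrary to genericity. Therefore $\iota(q)\subseteq q$. Finally, $\iota(q)$ must cross each $z_e$, and $e$ is the only curve of $q$ which does so. Hence $\iota(q)=q$.
\end{proof}

\section{Remarks on the clique graph}
Let $\ell(S)$ be the least integer with the following property: every finite graph $\Gamma$ with $A(\Gamma)\le\Mod(S)$ embeds in $\mC(S)_k$ as an induced subgraph, using only multicurves with at most $\ell(S)$ components. The embedding built in Section~\ref{s:upper} has pairwise distinct supports, and these span a copy of $\Gamma$. Together with Theorem~\ref{t:clique}, this gives
\[\kappa(S)\le\ell(S)\le\xi(S)-1.\]
So $\ell(S)=\xi(S)-1$ in complexities three, four and five. In higher complexity, Theorem~\ref{t:main} is sharp for group embeddings, but we have determined $\ell(S)$ only up to a factor of two.

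Our graphs are not explicit. The set $R$ comes from Theorems~\ref{t:al} and~\ref{t:wright}, and we have not estimated its size, even when $\xi(S)=3$.

\end{document}
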